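\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\title[A short existence proof for singular problems]{A short existence proof for superlinear singular elliptic problems with natural growth in the gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Singular gradient terms, Superlinear elliptic equations, Schauder's theorem, Blow-up.}

\begin{document}

\begin{abstract}
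We give a short proof of the main theorem of L\'opez-Mart\'inez on positive solutions to Dirichlet problems modeled on
\[-\Delta u+\mu(x)\frac{|\nabla u|^2}{u+\delta}=\lambda u^p,\]
with $p>1$, $\delta\geq0$ and $\mu$ nonconstant. Schauder's theorem provides one sequence of approximate solutions. A single compactness lemma, based on the mean value inequalities, serves both to exclude blow-up and to pass to the limit. Apart from this, we use only the linear theory of the Laplacian and the Liouville theorems of Gidas and Spruck. The argument removes the restriction on the oscillation of $\mu$ from the existence statement, and the nonexistence statement now includes the borderline case $\mu\equiv1$, $\delta=0$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $\Omega$ is a bounded $\mathcal C^2$ domain of $\R^N$, $N\geq3$, and $2^*=\frac{2N}{N-2}$. Given $\lambda>0$, a continuous function $f:[0,+\infty)\to[0,+\infty)$ and a Carath\'eodory function $g:\Omega\times(0,+\infty)\to\R$, we look for solutions to
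\begin{equation}\label{P}
\begin{cases}
-\Delta u+g(x,u)|\nabla u|^2=\lambda f(u), &x\in\Omega,\\
u>0, &x\in\Omega,\\
u=0, &x\in\partial\Omega.
\end{cases}
\tag{$P_\lambda$}
\end{equation}
The example to keep in mind, with $p>1$, $\delta\geq0$ and $\mu\in L^\infty(\Omega)$, is
\begin{equation}\label{model}
\begin{cases}
\displaystyle-\Delta u+\mu(x)\frac{|\nabla u|^2}{u+\delta}=\lambda u^p, &x\in\Omega,\\
u>0, &x\in\Omega,\\
u=0, &x\in\partial\Omega.
\end{cases}
\end{equation}

When $\mu$ is constant, a change of unknown makes \eqref{model} semilinear. This situation was studied for $\delta>0$ by Orsina and Puel \cite{OP}, and later by Li, Yin and Ke \cite{LYK}, who found a solution for every $\lambda>0$ if $\mu<\frac{2^*-1-p}{2^*-2}$. The singular case $\delta=0$ with constant $\mu$ was considered in \cite{CMS}. For variable $\mu$ the gradient term cannot be removed, and the problem was solved by L\'opez-Mart\'inez \cite{LM}. His main result is \cite[Theorem 1.2]{LM} for the model, and its existence part is stated for \eqref{P} in \cite[Theorem 2.4]{LM}.

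The proof in \cite{LM}, which is the only one we know, applies a fixed point theorem in cones to the solution operator of an auxiliary singular quasilinear problem. To define that operator one needs an existence theory for singular equations \cite{B,MA}, a comparison principle, and higher integrability of gradients. The a priori bound is then obtained by blow-up. This step relies on H\"older estimates up to the boundary for the singular equation, on flattening $\partial\Omega$, and on a theorem about a.e.\ convergence of gradients. The H\"older estimates impose the restriction $2\max\mu-1<\min\mu$.

Our purpose is to give a proof which needs none of these tools. For the model it yields the following statement.

\begin{theorem}\label{modelthm}
Let $p>1$, $\delta\geq0$, $\mu\in L^\infty(\Omega)$ and $\lambda>0$.
\begin{enumerate}
\item If $\mu\in C(\overline\Omega)$ and $\max_{\overline\Omega}\mu<\frac{2^*-1-p}{2^*-2}$, then \eqref{model} has a solution. It has finite energy if $\delta>0$ or $\min_{\overline\Omega}\mu>-1$.
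\item If $\delta=0$ and $\mu\geq1$ a.e.\ in $\Omega\setminus\omega$ for some $\omega\subset\subset\Omega$, then \eqref{model} has no solution.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.2]{LM}. There, the first item also requires $2\max\mu-1<\min\mu$, and the second one requires $\mu\geq\tau>1$ near $\partial\Omega$; the case $\mu\equiv1$ is left open. The upper bound on $\mu$ in the first item cannot be raised, see \cite[Remark 2.5]{LM}.

The simplification has two sources. First, we never solve an auxiliary singular problem. After a reduction to $\lambda=1$ and $0\leq sg(x,s)\leq\sigma<1$, we consider
\[-\Delta u_n+\min\{g(x,u_n)|\nabla u_n|^2,\,n^pu_n\}=f(u_n)+t_n,\qquad 0<u_n\leq n,\]
where the constant $t_n\geq0$ is an additional unknown. Schauder's theorem gives a solution for which $t_n=0$ unless $\max u_n=n$. The factor $n^p$ is so large that the truncation disappears in the limit even at the blow-up scale. Hence it is enough to bound this one sequence.

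Second, uniform convergence is unnecessary. In a blow-up argument it serves to show that the limit is nontrivial, positive, and zero on the boundary. Here $u_n$, extended by zero, is a subsolution of a Poisson equation in all of $\R^N$, while $u_n^{1-\sigma}$ is superharmonic in $\Omega$. The three properties then follow from the mean value inequalities, which are stable under $L^1$ convergence. Interior and boundary blow-up are treated together.

Several ingredients are borrowed. The rescaling is that of Gidas and Spruck \cite{GS2}. The use of powers of $u$, both to reduce to $g\geq0$ and to simplify the limit equation, is taken from \cite{LM}. Lower bounds by means of $u^{1-\sigma}$ appear in \cite{B,MA,LM}. Exponential test functions for the strong convergence of gradients are due to Boccardo, Murat and Puel \cite{BMP}. Adding a forcing parameter is a classical device \cite{FLN}, and Kwong \cite{K} showed that cone fixed point theorems can be deduced from Schauder's.

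Section~\ref{results} contains the general statements, Section~\ref{estimates} the compactness lemma and the a priori bound, and Section~\ref{proofs} the proofs of the theorems. A routine fact on test functions is checked in the Appendix. No result of \cite{LM} is used. Its further theorems (on uniqueness, other conditions at infinity, and large $\lambda$) are not treated here.

\section{Hypotheses and main results}\label{results}

We always suppose that $|g(x,s)|\leq g_0(s)$ for a.e.\ $x\in\Omega$ and all $s>0$, with $g_0\in C((0,+\infty))$. The notion of solution is the one in \cite{LM}.

\begin{definition}
A \emph{solution} to \eqref{P} is a positive function $u\in H^1_\loc(\Omega)\cap L^\infty(\Omega)$, locally bounded away from zero, such that $u^k\in H_0^1(\Omega)$ for some $k>0$ and
\[\int_\Omega\nabla u\nabla\phi+\int_\Omega g(x,u)|\nabla u|^2\phi=\lambda\int_\Omega f(u)\phi\quad\forall\phi\in C_c^1(\Omega).\]
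It has \emph{finite energy} if $u\in H_0^1(\Omega)$.
\end{definition}

\begin{remark}\label{powers}
By mollification, every bounded $H^1$ function with compact support is an admissible test function. This gives a rule for taking powers. Let $v\in H^1_\loc$ be positive, bounded and locally bounded away from zero in an open set, let $m,h$ be bounded functions, and let $z=v^k$ with $k>0$. Testing with $kv^{k-1}\phi$, we see that
\begin{equation}\label{powerrule}
-\Delta v+m\frac{|\nabla v|^2}{v}=h\quad\Longrightarrow\quad-\Delta z+\Big(1-\frac{1-m}{k}\Big)\frac{|\nabla z|^2}{z}=kv^{k-1}h.
\end{equation}
\end{remark}

Fix $p>1$. On $f$ we impose two limit conditions:
\begin{gather}
\lim_{s\to0}\frac{f(s)}{s}=0,\tag{$f_0$}\label{f0}\\
\lim_{s\to+\infty}\frac{f(s)}{s^p}=L\in(0,+\infty).\tag{$f_\infty$}\label{finf}
\end{gather}
On $g$ we impose a two-sided bound and a subcritical behavior at infinity:
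\begin{gather}
\exists\,\tau\leq\sigma<1:\quad\tau\leq sg(x,s)\leq\sigma\quad\text{a.e. }x\in\Omega,\ \forall s>0,\tag{$g_b$}\label{gb}\\
\exists\,\mu\in C(\overline\Omega):\quad\max_{\overline\Omega}\mu<\frac{2^*-1-p}{2^*-2},\qquad\lim_{s\to+\infty}\|sg(\cdot,s)-\mu\|_{L^\infty(\Omega)}=0.\tag{$g_\infty$}\label{ginf}
\end{gather}
Since $g$ is continuous in $s$, the convergence in \eqref{ginf} is uniform for $x$ outside a fixed null set (consider rational $s$ first). The inequality in \eqref{ginf} can be rewritten as
\begin{equation}\label{subcritical}
p-1<(2^*-2)(1-\mu(x))\quad\forall x\in\overline\Omega.
\end{equation}

\begin{theorem}\label{mainthm}
Assume \eqref{f0}, \eqref{finf}, \eqref{gb} and \eqref{ginf}. Then \eqref{P} has a solution for every $\lambda>0$. All solutions have finite energy if, moreover,
\begin{equation}\label{energycond}
\exists\,\theta\in[0,1),\ s_0>0:\quad sg(x,s)\geq-\theta\quad\text{a.e. }x\in\Omega,\ \forall s\in(0,s_0].
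\end{equation}
\end{theorem}

The next statement is \cite[Theorem 2.4]{LM} with two of its hypotheses deleted, namely that $s^p\leq f(s)\leq a(s+\delta)^p$ and that $(s+\delta)g(x,s)$ has a limit as $s\to0$.

\begin{corollary}\label{LMthm}
Assume \eqref{f0}, \eqref{finf} and \eqref{ginf}. Suppose that $\tau\leq(s+\delta)g(x,s)\leq\sigma$ for a.e.\ $x\in\Omega$ and all $s>0$, where $\delta\geq0$ and $2\sigma-1<\tau\leq\sigma<1$. Then \eqref{P} has a solution for every $\lambda>0$. It has finite energy if $g\geq0$, or if $g(x,\cdot)$ is continuous at $s=0$ for a.e.\ $x\in\Omega$.
\end{corollary}

Our last result shows that $\sigma=1$ cannot be allowed in \eqref{gb}.

\begin{theorem}\label{nonexistence}
Assume \eqref{f0}. Suppose that, for some $\omega\subset\subset\Omega$ and $s_0>0$, we have $sg(x,s)\geq1$ for a.e.\ $x\in\Omega\setminus\omega$ and all $s\in(0,s_0]$. Then \eqref{P} has no solution for any $\lambda>0$.
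\end{theorem}

\section{A priori estimates}\label{estimates}

As in \cite{LM}, blow-up will be excluded by the classical Liouville theorems for the Lane--Emden equation.

\begin{theorem}[Gidas and Spruck \cite{GS1,GS2}]\label{liouville}
Let $1<\beta<2^*-1$ and let $D$ be $\R^N$ or an open half-space. There is no bounded $w\in C^2(D)\cap C(\overline D)$ such that $w>0$ and $-\Delta w=w^\beta$ in $D$, and $w=0$ on $\partial D$.
\end{theorem}

Fix $q>N$, so that $W^{2,q}$ functions on a bounded $\mathcal C^2$ domain are $C^1$ up to the boundary. For a positive function $v$ of this class,
\begin{equation}\label{super}
-\Delta(v^{1-\sigma})=(1-\sigma)v^{-\sigma}\Big(\sigma\frac{|\nabla v|^2}{v}-\Delta v\Big).
\end{equation}
We write $(v)_{y,\rho}$ for the mean of $v$ over $B_\rho(y)$. We say that domains $\Omega_n$ \emph{converge} to a domain $D$ if each compact subset of $D$ lies in $\Omega_n$ for large $n$, and almost every point outside $D$ lies outside $\Omega_n$ for large $n$.

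The following lemma will be used twice.

\begin{lemma}\label{compactness}
Let $A,r>0$ and $\sigma\in[0,1)$, and let $\Omega_n$ be bounded $\mathcal C^2$ domains converging to a domain $D$. Let $v_n\in W^{2,q}(\Omega_n)\cap H_0^1(\Omega_n)$, extended by zero to $\R^N$, satisfy
\begin{equation}\label{twosided}
0<v_n\leq A,\qquad-A\leq\Delta v_n\leq\sigma\frac{|\nabla v_n|^2}{v_n}\qquad\text{in }\Omega_n.
\end{equation}
Suppose that $v_n(y_n)\geq r$ for a bounded sequence $\{y_n\}$. Then a subsequence converges a.e.\ and weakly in $H^1_\loc(\R^N)$ to a function $v$, which vanishes a.e.\ outside $D$, and the following holds along it.
\begin{enumerate}
\item $v(y)\leq(v)_{y,\rho}+A\rho^2$ for a.e.\ $y\in\R^N$ and all $\rho>0$.
\item On each compact subset of $D$ we have $v_n\geq c$ for some $c>0$ and all large $n$.
\item If $0\leq m_n\leq\sigma$, $m_n\to m$ a.e.\ in $D$, and $\ell_n\to+\infty$, then
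\[\min\Big\{m_n\frac{|\nabla v_n|^2}{v_n},\,\ell_nv_n\Big\}\to m\frac{|\nabla v|^2}{v}\quad\text{in }L^1_\loc(D).\]
\end{enumerate}
\end{lemma}

\begin{proof}
\step{Step 1) A nontrivial limit.}
The outer normal derivative of $v_n$ on $\partial\Omega_n$ is nonpositive. Green's formula therefore shows that $-\Delta v_n\leq A$ weakly in all of $\R^N$. Testing with $v_n\zeta$, where $0\leq\zeta\in C_c^\infty(\R^N)$, we get
\[\int\zeta|\nabla v_n|^2\leq A\int v_n\zeta+\frac12\int v_n^2\Delta\zeta\leq A^2\int(\zeta+|\Delta\zeta|).\]
By Rellich's theorem, a subsequence converges a.e.\ and weakly in $H^1_\loc(\R^N)$ to some $v$, and clearly $v=0$ a.e.\ outside $D$. Since $v_n+\frac{A}{2N}|\cdot-y|^2$ is continuous and subharmonic,
\[v_n(y)\leq(v_n)_{y,\rho}+A\rho^2\quad\forall y\in\R^N,\ \forall\rho>0.\]
In the limit this is item (1). Choosing $y=y_n$ and $A\rho^2=r/2$, we also obtain $(v_n)_{y_n,\rho}\geq r/2$. As $\{y_n\}$ is bounded, $v\not\equiv0$.

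\step{Step 2) Lower bound.}
By \eqref{super} and \eqref{twosided}, $w_n=v_n^{1-\sigma}$ is superharmonic in $\Omega_n$. Let $B=B_\rho(z)$ be any ball with $\overline{B_{3\rho}(z)}\subset D$. For large $n$ and every $y\in B$,
\[w_n(y)\geq(w_n)_{y,2\rho}\geq2^{-N}(w_n)_{z,\rho},\]
and the last term tends to $2^{-N}(v^{1-\sigma})_{z,\rho}$. Thus either $v=0$ a.e.\ in $B$, or $\liminf_n\inf_Bv_n>0$. Two such balls which intersect satisfy the same alternative. Since they cover the connected set $D$ and $v\not\equiv0$, the second alternative always holds. This proves item (2).

\step{Step 3) Convergence of the gradients.}
Let $0\leq\zeta\in C_c^\infty(D)$ and $z_n=v_n-v$. By \eqref{twosided} and item (2), there is $K\geq1$ such that, for large $n$,
\[|\Delta v_n|\leq K(1+|\nabla v|^2+|\nabla z_n|^2)\quad\text{on the support of }\zeta.\]
The function $\varphi(s)=\sinh(2Ks)$ satisfies $\varphi'-K|\varphi|\geq1$. Multiplying $-\Delta v_n$ by $\zeta\varphi(z_n)$ and integrating by parts, we therefore find
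\[\int\zeta|\nabla z_n|^2\leq K\int\zeta|\varphi(z_n)|(1+|\nabla v|^2)-\int\zeta\varphi'(z_n)\nabla v\nabla z_n-\int\varphi(z_n)\nabla\zeta\nabla v_n.\]
Now $|z_n|\leq A$ and $z_n\to0$ a.e. By dominated convergence, the first integral on the right tends to zero, $\zeta\varphi'(z_n)\nabla v$ converges in $L^2$, and $\varphi(z_n)\nabla\zeta\to0$ in $L^2$. Since $\nabla z_n\rightharpoonup0$ in $L^2_\loc$, the whole right-hand side tends to zero. Hence $\nabla v_n\to\nabla v$ in $L^2_\loc(D)$, and also a.e.\ in $D$ after a last extraction.

By item (2), the functions in item (3) converge a.e.\ to the stated limit and are locally bounded by $C|\nabla v_n|^2$. Vitali's theorem gives the convergence in $L^1_\loc(D)$.
\end{proof}

In the rest of this section we assume \eqref{finf}, \eqref{ginf} and
\begin{equation}\label{reduced}
0\leq sg(x,s)\leq\sigma<1\quad\text{a.e. }x\in\Omega,\ \forall s>0.
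\end{equation}
For integers $n\geq1$ and for $t\geq0$, we consider solutions in $W^{2,q}(\Omega)$ to the truncated problem
\begin{equation}\label{Pn}
\begin{cases}
-\Delta u+\min\{g(x,u)|\nabla u|^2,\,n^pu\}=f(u)+t, &x\in\Omega,\\
u>0, &x\in\Omega,\\
u=0, &x\in\partial\Omega.
\end{cases}
\tag{$P_n^t$}
\end{equation}
Recall that $-\Delta$ is an isomorphism from $W^{2,q}(\Omega)\cap H_0^1(\Omega)$ onto $L^q(\Omega)$ \cite[Theorem 9.15]{GT}. We set $\psi=(-\Delta)^{-1}1$, which is positive in $\Omega$, and $E=\max\psi$.

\begin{proposition}\label{bound}
For each $n$, let $t_n\geq0$ and let $u_n$ be a solution to $(P_n^{t_n})$ with $M_n:=\max u_n\leq n$. Then $\{M_n\}$ is bounded.
\end{proposition}

\begin{proof}
\step{Step 1) Estimate on $t_n$.}
By \eqref{super} and \eqref{reduced}, $-\Delta(u_n^{1-\sigma})\geq(1-\sigma)M_n^{-\sigma}t_n$ in $\Omega$. The maximum principle gives $u_n^{1-\sigma}\geq(1-\sigma)M_n^{-\sigma}t_n\psi$, and therefore
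\begin{equation}\label{tbound}
(1-\sigma)E\,t_n\leq M_n.
\end{equation}

\step{Step 2) Scaling.}
Suppose that, along a subsequence, $M_n=u_n(x_n)\to+\infty$ and $x_n\to x_0\in\overline\Omega$. Put
\[\eta_n=M_n^{-\frac{p-1}{2}},\qquad\Omega_n=\frac{\Omega-x_n}{\eta_n},\qquad v_n(y)=\frac{u_n(x_n+\eta_ny)}{M_n}.\]
Then $0<v_n\leq v_n(0)=1$ in $\Omega_n$, and
\begin{equation}\label{scaled}
-\Delta v_n+\min\Big\{m_n\frac{|\nabla v_n|^2}{v_n},\,\ell_nv_n\Big\}=h_n:=\frac{f(M_nv_n)+t_n}{M_n^p}\quad\text{in }\Omega_n.
\end{equation}
Here $\ell_n=n^pM_n^{1-p}\geq n$, and $m_n(y)\in[0,\sigma]$ is the value of $sg(x,s)$ at $x=x_n+\eta_ny$, $s=M_nv_n(y)$. From $f(s)\leq C(1+s^p)$ and \eqref{tbound} we get $0\leq h_n\leq A$ for some $A\geq1$. Thus \eqref{twosided} holds.

Write $\Omega=\{d>0\}$, where $d\in C^1(\R^N)$ and $\nabla d\neq0$ on $\partial\Omega$. We may assume that $d(x_n)/\eta_n\to\kappa\in[0,+\infty]$. Then $d(x_n+\eta_ny)/\eta_n\to\kappa+\nabla d(x_0)\cdot y$ locally uniformly. If $\kappa=+\infty$, it follows that $\Omega_n$ converges to $D=\R^N$. Otherwise $x_0\in\partial\Omega$, and $\Omega_n$ converges to the half-space $D=\{\kappa+\nabla d(x_0)\cdot y>0\}$.

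\step{Step 3) Passing to the limit.}
Let $v$ be given by Lemma~\ref{compactness}, with $y_n=0$. By item (2), $M_nv_n\to+\infty$ in $D$. Hence \eqref{ginf}, \eqref{finf} and \eqref{tbound} imply that $m_n\to\mu(x_0)$ and $h_n\to Lv^p$ a.e.\ in $D$. By item (3), the limit of \eqref{scaled} is
\[-\Delta v+\mu(x_0)\frac{|\nabla v|^2}{v}=Lv^p\quad\text{in }D.\]
Let $k=1-\mu(x_0)>0$. According to \eqref{powerrule}, the bounded function $w=v^k$ satisfies
\[-\Delta w=kLw^\beta\quad\text{in }D,\qquad\beta=1+\frac{p-1}{k},\]
and $1<\beta<2^*-1$ by \eqref{subcritical}. Interior regularity gives $w\in C^2(D)$, and $w>0$ by item (2). In particular, $v$ is continuous in $D$, so item (1) holds at every $y\in D$.

\step{Step 4) Conclusion.}
If $D$ is a half-space, we must check the boundary condition. Choose coordinates in which $D=\{y_N>0\}$, and let $V(\rho)=\sup\{v(y):0<y_N<\rho\}\leq1$. If $0<y_N<\rho$, then $B_{2\rho}(y)$ lies below height $3\rho$. It also contains a ball of radius $\rho/2$ disjoint from $D$, on which $v=0$. So item (1) yields
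\[V(\rho)\leq(1-4^{-N})V(3\rho)+4A\rho^2.\]
As $V$ is monotone, letting $\rho\to0$ gives $V(0^+)=0$. Hence $w$ extends continuously by zero to $\partial D$.

For either form of $D$, the function $(kL)^{\frac{1}{\beta-1}}w$ contradicts Theorem~\ref{liouville}.
\end{proof}

\section{Proofs of the main results}\label{proofs}

We use Schauder's theorem in the following form \cite[Corollary 11.2]{GT}: a continuous map of a nonempty closed convex subset of a Banach space into itself has a fixed point if its range is relatively compact.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
In the first two steps we assume that $\lambda=1$ and that \eqref{reduced} holds.

\step{Step 1) The truncated problems.}
By \eqref{f0}, there is $r\in(0,1)$ with $E\max_{[0,r]}f<r$. We claim that for every $n$ there are $t_n\geq0$ and a solution $u_n$ to $(P_n^{t_n})$ such that
\begin{equation}\label{alternative}
r\leq\max u_n\leq n,\qquad\text{and}\qquad t_n=0\ \text{ if }\ \max u_n<n.
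\end{equation}

Fix $n$. Define $F(x,s,\xi)=0$ for $s\leq0$, and
\[F(x,s,\xi)=f(\bar s)-\min\{g(x,\bar s)|\xi|^2,\,n^p\bar s\}\quad\text{for }s>0,\qquad\text{where }\bar s=\min\{s,n\}.\]
The minimum lies between $0$ and $n^p\bar s$, and $f(0)=0$. So $F$ is a Carath\'eodory function on $\Omega\times\R\times\R^N$, and $|F|\leq K$ for some $K$. Consequently
\[Sv=(-\Delta)^{-1}F(x,v,\nabla v)\]
defines a continuous map of $C^1(\overline\Omega)$ into itself. Its range is bounded in $W^{2,q}(\Omega)$, hence relatively compact, and $|Sv|\leq K\psi$. For $(v,M)\in X:=C^1(\overline\Omega)\times[r,n]$, put
\[t(v,M)=\inf_\Omega\frac{M-Sv}{\psi}.\]
The quotient lies between $r/\psi-K$ and $n/\psi+K$. Since $\psi=0$ on $\partial\Omega$, the infimum is attained in a compact subset of $\Omega$ independent of $(v,M)$. It follows that $t$ is bounded and continuous on $X$, and that $\max(Sv+t(v,M)\psi)=M$.

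Let $\Pi(s)=\max\{r,\min\{s,n\}\}$. By Schauder's theorem, the map
\[X\to X,\qquad(v,M)\mapsto\big(Sv+t(v,M)\psi,\ \Pi(M+t(v,M))\big),\]
has a fixed point $(u,M)$. With $t=t(u,M)$, we have $u\in W^{2,q}(\Omega)\cap H_0^1(\Omega)$ and
\[-\Delta u=F(x,u,\nabla u)+t,\qquad\max u=M,\qquad M=\Pi(M+t).\]
The last equality forces $M=n$ if $t>0$, and $M=r$ if $t<0$. In the second case we would have $-\Delta u\leq\max_{[0,r]}f$, whence $r=\max u\leq E\max_{[0,r]}f<r$. So $t\geq0$.

Now $-\Delta u\geq0$ on $\{u<0\}$, which implies $u\geq0$. Then $-\Delta u+n^pu\geq0$, and $u>0$ in $\Omega$ by the strong maximum principle. Since $u\leq n$, it solves \eqref{Pn}, and the claim is proved.

\step{Step 2) Passing to the limit.}
By Proposition~\ref{bound}, $\{\max u_n\}$ is bounded. Hence \eqref{alternative} gives $t_n=0$ for large $n$. We may thus apply Lemma~\ref{compactness} with $\Omega_n=D=\Omega$ and $v_n=u_n$. The limit $u$ belongs to $H_0^1(\Omega)\cap L^\infty(\Omega)$ and is locally bounded away from zero. Moreover, $f(u_n)\to f(u)$ and $m_n:=u_ng(x,u_n)\to ug(x,u)$, boundedly and a.e.\ in $\Omega$. By item (3) of the lemma, with $\ell_n=n^p$, we can pass to the limit in $(P_n^0)$. So $u$ is a finite energy solution to \eqref{P} with $\lambda=1$.

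\step{Step 3) The general case.}
Let $\lambda>0$, assume \eqref{gb} in place of \eqref{reduced}, and put $k=1-\tau>0$. Define $\tilde f$ and $\tilde g$ by $\tilde f(0)=0$ and
\[\tilde f(s^k)=k\lambda s^{k-1}f(s),\qquad s^k\tilde g(x,s^k)=1-\frac{1-sg(x,s)}{k},\qquad s>0.\]
Then $0\leq s\tilde g(x,s)\leq\frac{\sigma-\tau}{1-\tau}<1$. Conditions \eqref{f0}, \eqref{finf} and \eqref{ginf} hold for $\tilde f,\tilde g$ with
\[\tilde L=k\lambda L,\qquad\tilde p-1=\frac{p-1}{k},\qquad1-\tilde\mu=\frac{1-\mu}{k};\]
note that both sides of \eqref{subcritical} are divided by $k$. Step 2 gives a finite energy solution $z$ to $-\Delta z+\tilde g(x,z)|\nabla z|^2=\tilde f(z)$. By \eqref{powerrule} with exponent $1/k$, the function $u=z^{1/k}$ is a solution to \eqref{P}.

\step{Step 4) Finite energy.}
Assume \eqref{energycond} and let $u$ be any solution. For $0<\varepsilon<s_0$, the function $g(x,u)(u-\varepsilon)^+$ is at least $-\theta$ where $u\leq s_0$, and at least $-|\tau|$ elsewhere. Testing with $(u-\varepsilon)^+$, as Lemma~\ref{test} allows, we obtain
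\[(1-\theta)\int_\Omega|\nabla(u-\varepsilon)^+|^2\leq\lambda\int_\Omega f(u)u+|\tau|\int_{\{u>s_0\}}|\nabla u|^2<+\infty.\]
So $(u-\varepsilon)^+$ stays bounded in $H_0^1(\Omega)$ as $\varepsilon\to0$, and $u\in H_0^1(\Omega)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{LMthm}]
We have $\min\{\tau,0\}\leq sg(x,s)\leq\max\{\sigma,0\}<1$, so Theorem~\ref{mainthm} applies. Condition \eqref{energycond} is obvious if $g\geq0$. It also holds if $\delta>0$, since $g$ is then bounded. Finally, let $\delta=0$ and let $g(x,\cdot)$ be continuous at zero. Then $sg(x,s)\to0$ as $s\to0$, so $\sigma\geq0$. Hence $\tau>2\sigma-1\geq-1$, and \eqref{energycond} holds again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonexistence}]
Suppose that $u$ is a solution, and choose $c\in(0,s_0)$ with $u>c$ a.e.\ in $\omega$. Then $ug(x,u)\geq1$ a.e.\ in $\{u\leq c\}$. For $\varepsilon>0$, let $T_\varepsilon(s)=\min\{1,\log^+(s/\varepsilon)\}$ and $\Phi(s)=T_\varepsilon(s)/s$. Since $T_\varepsilon'(s)$ is either $0$ or $1/s$,
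\[\Phi'(s)+g(x,s)\Phi(s)=T_\varepsilon'(s)^2+(sg(x,s)-1)\frac{T_\varepsilon(s)}{s^2}.\]
Lemma~\ref{test} shows that $T_\varepsilon(u)\in H_0^1(\Omega)$ and
\[\int_\Omega|\nabla T_\varepsilon(u)|^2\leq\lambda\int_\Omega\frac{f(u)}{u}+\int_{\{u>c\}}|ug(x,u)-1|\frac{|\nabla u|^2}{u^2}.\]
The right-hand side is finite and independent of $\varepsilon$, while $T_\varepsilon(u)\to1$ a.e.\ as $\varepsilon\to0$. Thus $1\in H_0^1(\Omega)$, against Poincar\'e's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{modelthm}]
Take $f(s)=s^p$ and $g(x,s)=\mu(x)/(s+\delta)$. In the first item, \eqref{ginf} is clear, and \eqref{gb} holds because $sg(x,s)$ lies between $0$ and $\mu(x)$, with $\max\mu<1$. Moreover, \eqref{energycond} holds if $\delta>0$ or $\min\mu>-1$. So Theorem~\ref{mainthm} applies. The second item is a particular case of Theorem~\ref{nonexistence}.
\end{proof}

\section{Appendix}

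We justify here the test functions used for the statements on finite energy and nonexistence.

\begin{lemma}\label{test}
Let $u$ be a solution to \eqref{P} and let $\varepsilon>0$. Let $\Phi:[0,+\infty)\to[0,+\infty)$ be Lipschitz, piecewise $C^1$, and zero on $[0,\varepsilon]$. Then $\int_{\{u>\varepsilon\}}|\nabla u|^2<+\infty$, $\Phi(u)\in H_0^1(\Omega)$, and
\[\int_{\{u>\varepsilon\}}\big(\Phi'(u)+g(x,u)\Phi(u)\big)|\nabla u|^2=\lambda\int_\Omega f(u)\Phi(u).\]
\end{lemma}

\begin{proof}
Both $(u-\varepsilon)^+$ and $\Phi(u)$ are obtained by composing $u^k\in H_0^1(\Omega)\cap L^\infty(\Omega)$ with a locally Lipschitz function that vanishes at zero. So they belong to $H_0^1(\Omega)$, which gives the first two assertions.

Take $\zeta_j\in C_c^\infty(\Omega)$ converging to $\Phi(u)$ in $H^1(\Omega)$ and a.e. The functions $\phi_j=\min\{\zeta_j^+,\Phi(u)\}$ converge to $\Phi(u)$ in the same way. They are uniformly bounded and have compact support, so they are admissible test functions. Together with their gradients, they vanish a.e.\ outside $\{u>\varepsilon\}$. On that set $|\nabla u|$ is square integrable and $g(x,u)$ is bounded. We may therefore let $j\to+\infty$ in the weak formulation.
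\end{proof}

\end{document}
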